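\documentclass{amsart}

\usepackage[english]{babel}
\usepackage{amsmath,amssymb}

\newtheorem{propo}{Proposition}[section]
\newtheorem{lemma}[propo]{Lemma}
\newtheorem{theo}[propo]{Theorem}
\numberwithin{equation}{section}

\newcommand{\Ker}{\mathop{\rm Ker}\nolimits}
\newcommand{\Irr}{\mathop{\rm Irr}\nolimits}
\newcommand{\G}{\mathbf{G}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\Sym}{\mathbb{S}}
\newcommand{\Alt}{\mathbb{A}}

\begin{document}

\title[Characters constant at the unipotent elements]{Irreducible characters of groups of Lie type constant at the non-identity unipotent elements: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Groups of Lie type; Irreducible characters; Gelfand-Graev characters; Harish-Chandra restriction}
\subjclass[2020]{20C15, 20C33}

\begin{abstract}
Pellegrini and Zalesski determined the irreducible characters of quasi-simple groups of Lie type that take a single value at the non-identity unipotent elements. We give a short proof of their theorem. The main point is that a non-trivial character with this property stays irreducible under Harish-Chandra restriction to every Levi subgroup of positive rank, and this bounds the rank without any analysis by type. We also decide which of these characters are constant at all $p$-singular elements, and we shorten the proof of the related theorem on $p$-constant characters of finite simple groups.
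\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a finite group, let $p$ be a prime divisor of $|G|$, and write $\varSigma_p(G)$ for the set of elements of $G$ whose order is a multiple of $p$. An irreducible character has $p$-defect $0$ precisely when it is zero on $\varSigma_p(G)$. Allowing any constant in place of zero, Pellegrini and Zalesski \cite{PZ1} arrived at the notion of a \emph{$p$-constant} character. Such characters were later classified for reflection groups in \cite{Pe}. Related conditions on character values are studied in \cite{LMS,MZ,PZ2}.

The main result of \cite{PZ1} concerns groups of Lie type in characteristic $p$. By a quasi-simple group of Lie type we mean a quasi-simple group $\G^F$, where $\G$ is a simple algebraic group and $F$ is a Frobenius map in the sense of \cite[1.17]{Ca}; Suzuki and Ree groups are included. One may take $\G$ simply connected, and central quotients of $\G^F$ are covered by inflation. The Steinberg character is denoted by $St_G$. Our aim is a short proof of the following.

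\begin{theo}[Pellegrini and Zalesski]\label{th1}
Let $G$ be a quasi-simple group of Lie type in characteristic $p$. A character $\tau\in\Irr G$ is constant at the non-identity unipotent elements exactly in the following cases:
\begin{itemize}
\item[(1)] $\tau=1_G$ or $\tau=St_G$;
\item[(2)] $\tau(1)=|G|_p+1$ and $G\in\{SL_2(q),SU_3(q),{}^2B_2(q^2),{}^2G_2(q^2)\}$;
\item[(3)] $\tau(1)=|G|_p-1$ and $G\in\{SL_2(q),SL_3(q)\}$.
\end{itemize}
In particular, this list contains every $p$-constant irreducible character of $G$.
\end{theo}

This is the classification announced in the abstract of \cite{PZ1}. In \cite[Theorem 1.1]{PZ1} it is worded as a characterization of the $p$-constant characters, and in that form the ``if'' part needs an extra condition. For example, the three irreducible characters of degree $26$ of $SL_3(3)$ equal $-1$ at all elements of order $3$, but two of them equal $1$ at the elements of order $6$. Our proof also yields the extra condition.

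\begin{theo}\label{th2}
The characters in Theorem {\rm\ref{th1}(1)} are $p$-constant. For the other characters $\tau$ listed there, the following hold.
\begin{itemize}
\item[(a)] In case {\rm(2)}, $\tau$ is induced from a linear character $\theta$ of a Borel subgroup $B$, trivial on $O_p(B)$. It is $p$-constant if, and only if, $\theta$ is trivial on the subgroup of order $\gcd(2,q-1)$, $q+1$, $1$, $2$, respectively, of the cyclic group $B/O_p(B)$.
\item[(b)] In case {\rm(3)} with $G=SL_2(q)$, $\tau$ is $p$-constant if, and only if, $Z(G)\leq\Ker\tau$.
\item[(c)] In case {\rm(3)} with $G=SL_3(q)$, $\tau$ is Harish-Chandra induced from a cuspidal character $\sigma$ of $GL_2(q)$. It is $p$-constant if, and only if, $Z(GL_2(q))\leq\Ker\sigma$.
\end{itemize}
\end{theo}

The proof in \cite{PZ1} first shows that a non-zero constant must be $\pm1$, by means of a theorem on values at regular unipotent elements and an embedding in a group with connected center. Zsigmondy primes are then used, type by type, to decide when $|G|_p\pm1$ divides $|G|$. The surviving groups are treated with their character tables and with the results of \cite{PZ2}, some of which rest on computer calculations.

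We keep only the opening observation of that proof, namely that $\tau$ occurs once in a Gelfand-Graev character \cite[Lemma 4.1]{PZ1}. The idea of restricting to Levi subgroups and pairing with their Gelfand-Graev characters is used in \cite{PZ2} for characters vanishing at the non-identity unipotent elements. What we add is that, by Rodier's theorem, the Harish-Chandra restrictions of $\tau$ are \emph{irreducible} (Lemma \ref{key}). Levi subgroups of rank one then show that the constant is $0$ or $\pm1$, and each sign determines the possible Weyl groups by a uniform argument. Explicit character data enter only in the converse, where we use the characters of $GL_2(q)$ and the degrees of the principal series of $GL_3(q)$.

Theorem \ref{th1} is one ingredient of the following result \cite[Theorem 1.5]{PZ1}.

\begin{theo}[Pellegrini and Zalesski]\label{th3}
Suppose that an irreducible character $\tau$ of a finite simple group $G$ has constant value $c\notin\{-1,0,1\}$ on $\varSigma_p(G)$, where $p$ divides $|G|$. Then either $(G,p,\tau(1),c)=(M_{22},3,385,-2)$, or $G$ is of Lie type in a characteristic other than $p$ and its Sylow $p$-subgroups are not cyclic.
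\end{theo}

We give short proofs of two other ingredients as well, those for cyclic Sylow subgroups and for alternating groups. The sporadic case is an inspection of \cite{ATLAS}, to which we add nothing.

Section \ref{sec2} proves the necessity of the conditions in Theorem \ref{th1}. Section \ref{sec3} proves their sufficiency, together with Theorem \ref{th2}. Sections \ref{sec4} and \ref{sec5} concern Theorem \ref{th3} only.

\section{Groups of Lie type}\label{sec2}

We start with a remark on an arbitrary finite group with Sylow $p$-subgroup $U\neq1$. If a character $\tau$ has constant value $a$ on $U\setminus\{1\}$, then
\begin{equation}\label{res}
\tau|_U=m\rho_U+a1_U,\qquad m=(\tau(1)-a)/|U|,
\end{equation}
where $\rho_U$ is the regular character. Here $m$ is the multiplicity of every non-trivial linear character of $U$, and $m+a$ is that of $1_U$. So $m$ and $a$ are integers.

Now let $G$ be a quasi-simple group of Lie type, with Borel subgroup $B=UT$, where $U=O_p(B)$ and $T$ is a torus. Let $W$ be the Weyl group of the BN-pair of $G$, with simple reflections $S$, length function $\ell$ and longest element $w_0$. For $w\in W$ choose a representative $\dot w\in G$ and put $q_w=|B\dot wB|/|B|$. Recall that $q_{ww'}=q_wq_{w'}$ if $\ell(ww')=\ell(w)+\ell(w')$, and that $q_{w_0}=|U|$.

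For $J\subseteq S$ let $P_J=U_JL_J$ be the Levi decomposition of the standard parabolic subgroup, and put $X_J=U\cap L_J$. Thus $U=U_JX_J$, $L_\emptyset=T$, and $|X_s|=q_s$ for $s\in S$. The \emph{truncation}, or Harish-Chandra restriction, of a character $\chi$ of $G$ is the character $\chi_J$ of $L_J$ afforded by the $U_J$-fixed vectors:
$$\chi_J(x)=\frac1{|U_J|}\sum_{u\in U_J}\chi(ux)\qquad(x\in L_J).$$
Truncation is transitive. An irreducible character is \emph{cuspidal} if its truncations to all proper Levi subgroups are zero. We need three standard facts.
\begin{itemize}
\item[(A)] For every non-degenerate linear character $\psi$ of $U$, the Gelfand-Graev character $\Gamma=\psi^G$ is multiplicity free \cite[Theorem 49]{St2}, \cite[14.30]{DM}.
\item[(B)] (Rodier) The truncation $\Gamma_J$ is a Gelfand-Graev character of $L_J$ \cite[8.1.5]{Ca}, \cite[14.32]{DM}. In particular, for $J\neq\emptyset$ it is induced from a non-trivial linear character of $X_J$.
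\item[(C)] (Harish-Chandra) Let $I,I'\subseteq J$. If the truncations of an irreducible character of $L_J$ to $L_I$ and to $L_{I'}$ both have a cuspidal constituent, then $I$ and $I'$ are conjugate in $\langle J\rangle$ \cite[\S9.2]{Ca}.
\end{itemize}

In the rest of this section, $1_G\neq\tau\in\Irr G$ has constant value $a$ on $U\setminus\{1\}$.

\begin{lemma}\label{key}
We have $\tau_J(1)=|X_J|+a$ for all $J\subseteq S$, and $\tau_J$ is irreducible whenever $J\neq\emptyset$. Moreover, $a\in\{-1,0,1\}$.
\end{lemma}

\begin{proof}
In \eqref{res} we have $m=(\tau,\Gamma)\leq1$ by (A), and $m\neq0$ since $U\not\leq\Ker\tau$. So $m=1$, and the formula for truncation gives
$$\tau_J|_{X_J}=\rho_{X_J}+a1_{X_J}.$$
As $\tau$ is a summand of $\Gamma$, its truncation $\tau_J$ is a summand of $\Gamma_J$. For $J\neq\emptyset$, (B) and Frobenius reciprocity now yield
$$(\tau_J,\tau_J)\leq(\tau_J,\Gamma_J)=1,$$
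so $\tau_J$ is irreducible.

Since $\tau_\emptyset(1)=1+a$, we have $a\geq-1$. Suppose that $a\geq0$, and let $\theta$ be a linear constituent of $\tau_\emptyset$, viewed as a character of $B$. For $s\in S$ the character $\tau_s$, inflated to $P_s$, is a constituent of $\theta^{P_s}$. Comparing degrees, we get $q_s+a\leq q_s+1$.
\end{proof}

\begin{lemma}\label{minus}
If $a=-1$, then $|S|=1$ or $G=SL_3(q)$.
\end{lemma}

\begin{proof}
Here $\tau_\emptyset=0$, so $\tau_s$ is cuspidal for every $s\in S$. Let $r,s\in S$ be distinct. By (C), applied to the irreducible character $\tau_{\{r,s\}}$, the reflections $r$ and $s$ are conjugate in $\langle r,s\rangle$. Hence $rs$ has odd order. In particular, any two nodes of the Coxeter graph of $W$ are joined. This graph has no circuits, so $|S|\leq2$. If $|S|=2$, the order of $rs$ is odd and belongs to $\{3,4,6,8\}$. Then $W$ is of type $A_2$ and $G=SL_3(q)$.
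\end{proof}

The computation in the next proof is a special case of the degree formula for Hecke algebras \cite{CF}; we carry it out directly.

\begin{lemma}\label{plus}
If $a=1$, then $|S|=1$.
\end{lemma}

\begin{proof}
In the proof of Lemma \ref{key} we now have $\tau_s=\theta^{P_s}$ for every $s\in S$. As this character is irreducible, Mackey's formula gives $\tau_\emptyset=\theta+{}^s\theta$ with ${}^s\theta\neq\theta$. Take a unitary module affording $\tau$, and let $e=|U|^{-1}\sum_{u\in U}u$ be the orthogonal projection onto the plane $V$ of $U$-fixed vectors. Then $T$ has exactly two eigenlines in $V$. They are orthogonal, and each $e\dot s$ sends vectors of weight $\theta$ to vectors of weight ${}^s\theta$ and conversely. We claim that
\begin{equation}\label{norm}
\|e\dot wx\|^2=\|x\|^2/q_w
\end{equation}
for every $w\in W$ and every eigenvector $x\in V$ of $T$.

First let $w=s\in S$. The vectors $x$ and $\dot sx$ have different weights, so they are orthogonal. As $B$ stabilizes the line of $x$, we have $gx\perp x$ for all $g\in B\dot sB=P_s\setminus B$. The $q_s$ elements $u\dot s$, $u\in X_s$, lie in distinct left cosets of $B$ in $P_s$, so the vectors $u\dot sx$ are pairwise orthogonal. Their average is $e\dot sx$, because $U_s$ fixes $\dot sx$. This proves \eqref{norm} for $w=s$. Next, if $\ell(sw)>\ell(w)$, then $\dot sU_s\dot s^{-1}$ and $\dot w^{-1}X_s\dot w$ lie in $U$. Since $U=U_sX_s$, it follows that $e\dot s(e\dot wx)=e\dot s\dot wx$. As $e\dot wx$ is again an eigenvector of $T$ in $V$, the claim follows by induction on the length.

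By Schur's lemma, $\sum_{g\in G}g^{-1}eg$ is the scalar $2|G|/\tau(1)$. Take $\|x\|=1$, and note that $\|egx\|$ is constant on each double coset $B\dot wB$. By \eqref{norm},
$$\frac{2|G|}{|U|+1}=\sum_{g\in G}\|egx\|^2=\sum_{w\in W}\frac{|B\dot wB|}{q_w}=|B|\,|W|.$$
Since $\sum_w q_w=|G:B|$ and $q_wq_{w_0w}=|U|$, we obtain
$$\sum_{w\in W}(q_w-1)(q_{w_0w}-1)=|W|(|U|+1)-2|G:B|=0.$$
Every term with $w\neq1,w_0$ is positive, so $W=\{1,w_0\}$.
\end{proof}

\section{Groups of small rank}\label{sec3}

The groups with $|S|=1$ have order $|U|(|U|+1)|T|$ and are listed below. In each case $T$ is the multiplicative group of a field, and $t\in T$ acts on the factors of a normal series of $U$ as multiplication by the scalars shown; see \cite[Ch.~13]{Ca0}. In the last two rows, $\gamma$ is the automorphism of $\FF_{q^2}$ whose square is $t\mapsto t^p$. By coprime action, the set $T_0=\{t\in T: C_U(t)\neq1\}$ consists of those $t$ for which one of the scalars is $1$. So $T_0$ is a subgroup, of the order given in the last column.
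$$
\begin{array}{ll|c|c|c|c}
G&&|U|&|T|&\text{scalars}&|T_0|\\ \hline
SL_2(q),&q\geq4&q&q-1&t^2&\gcd(2,q-1)\\
SU_3(q),&q\geq3&q^3&q^2-1&t^{2-q},\ t^{q+1}&q+1\\
{}^2B_2(q^2),&q^2\geq8&q^4&q^2-1&t,\ t^{1+\gamma}&1\\
{}^2G_2(q^2),&q^2\geq27&q^6&q^2-1&t,\ t^{1+\gamma},\ t^{2+\gamma}&2
\end{array}
$$

\begin{lemma}\label{conv+}
Let $|S|=1$ and let $\tau\in\Irr G$ have degree $|U|+1$. Then $\tau=\theta^G$ for a linear character $\theta$ of $B/U\cong T$. Furthermore, $\tau$ equals $1$ on $U\setminus\{1\}$, and its set of values on $\varSigma_p(G)$ is $\theta(T_0)$.
\end{lemma}

\begin{proof}
Suppose that $\tau_\emptyset=0$. If $t\in T\setminus T_0$, then all elements of $Ut$ are conjugate to $t$, so $\tau(t)=\tau_\emptyset(t)=0$. Thus $\tau|_T$ is unchanged on multiplication by the characters of $T/T_0$, and therefore $|T:T_0|$ divides $\tau(1)=|U|+1$. This index also divides the length of every $T$-orbit on $U\setminus\{1\}$, and hence $|U|-1$. So $|T:T_0|\leq2$, that is, $G=SL_2(5)$ or $SU_3(3)$. In these groups every non-trivial linear character of $U$ is non-degenerate, so by (A) it occurs at most once in $\tau|_U$. For $SL_2(5)$ this gives $6=\tau(1)\leq4$. For $SU_3(3)$ the eight non-trivial linear characters of $U$ form one $T$-orbit and the non-linear ones have degree $3$, so $28=\tau(1)\equiv0$ or $8\pmod3$. Both conclusions are false.

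Hence $\tau_\emptyset$ has a linear constituent $\theta$, and $\tau=\theta^G$ as the degrees agree. Let $g\in\varSigma_p(G)$ have $p$-part $u$ and $p'$-part $t$. The group $U$ fixes one point of $G/B$ and permutes the others regularly. So $u$ has exactly one fixed point, and then so has $g$. After conjugation we may assume that $u\in U$ and $t\in T$. Then $t\in T_0$ and $\tau(g)=\theta(t)$. Every $t\in T_0$ arises in this way.
\end{proof}

For the other sign we use two classical facts \cite{St1}.
\begin{itemize}
\item[(D)] The irreducible characters of $GL_2(q)$ with non-zero $U$-fixed vectors have degree $1$, $q$ or $q+1$. Those of $GL_3(q)$ have degree $1$, $q^2+q$, $q^3$ or, only if $q>2$, $k(q^2+q+1)$ with $k\in\{1,q,q+1\}$.
\item[(E)] A cuspidal character of $GL_2(q)$ with central character $\omega$ has degree $q-1$. It vanishes at the non-scalar diagonal matrices and equals $-\omega(z)$ at the Jordan block of size $2$ with eigenvalue $z$.
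\end{itemize}

\begin{lemma}\label{conv-}
Let $G=SL_n(q)$ be quasi-simple, $n\in\{2,3\}$, and let $\tau\in\Irr G$ have degree $|U|-1$. Then $\tau$ equals $-1$ on $U\setminus\{1\}$, and items {\rm(b)} and {\rm(c)} of Theorem {\rm\ref{th2}} hold.
\end{lemma}

\begin{proof}
The subgroup $G\cdot Z(GL_n(q))$ has index $1$ or $n$ in $GL_n(q)$. So an irreducible character of $GL_n(q)$ lying over $\tau$ has degree $|U|-1$ or $n(|U|-1)$. Neither number occurs in (D), whence $\tau_\emptyset=0$.

Let $n=2$. By (A), $\tau|_U$ is a sum of $q-1$ distinct non-trivial linear characters, so it equals $\rho_U-1_U$. Every $p$-singular element is conjugate to $\pm u$ with $1\neq u\in U$, and (b) follows.

Let $n=3$, and let $P_s$ be the stabilizer of a line in $\FF_q^3$. Identify $L_s$ with $GL_2(q)$ through its action on the quotient by this line. The group $L_s$ is transitive on the $q^2-1$ non-trivial linear characters of the abelian group $U_s$, and $q^2-1$ does not divide $q^3-1$. So $\tau_s\neq0$. Let $\sigma$ be an irreducible constituent of $\tau_s$, with central character $\omega$. It is cuspidal, because $\tau_\emptyset=0$. Since $|G:P_s|\,\sigma(1)=q^3-1$, the character $\tau$ is induced from the inflation of $\sigma$ to $P_s$. In other words,
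$$\tau(g)=\sum_{l}\sigma\bigl(g|_{\FF_q^3/l}\bigr),$$
where $l$ runs over the lines fixed by $g$.

A $p$-singular element $g$ has one Jordan block of size at least $2$, with eigenvalue $z\in\FF_q^*$, say. We evaluate the sum by (E). If the block has size $3$, the only fixed line contributes $-\omega(z)$. If $g$ has a second eigenvalue, the two fixed lines contribute $-\omega(z)$ and $0$. If $z^{-1}g$ is a transvection, one fixed line contributes $(q-1)\omega(z)$ and each of the other $q$ contributes $-\omega(z)$. So $\tau(g)=-\omega(z)$ in all cases. As every $z\in\FF_q^*$ occurs, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorems {\rm\ref{th1}} and {\rm\ref{th2}}]
Let $\tau\neq1_G$ have constant value $a$ on $U\setminus\{1\}$. By Lemma \ref{key}, $\tau(1)=|U|+a$ with $a\in\{-1,0,1\}$. If $a=0$, then $\tau=St_G$, the unique irreducible character of $p$-defect $0$ \cite{Hu}. If $a=1$, Lemma \ref{plus} gives case (2). If $a=-1$, Lemma \ref{minus} gives case (3), unless $G$ is a twisted group of rank one. For such a group $|G|=|U|(|U|+1)(q^2-1)$, so $\tau(1)=|U|-1$ would divide $2(q^2-1)$. This is impossible, as $|U|-1\geq q^3-1>2(q^2-1)$.

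Conversely, $1_G$ and $St_G$ are $p$-constant, and all assertions on the characters in cases (2) and (3) are contained in Lemmas \ref{conv+} and \ref{conv-}.
\end{proof}

The divisibility argument shows that the twisted groups of rank one have no irreducible character of degree $|G|_p-1$ at all. Likewise, $SL_3(q)$ has none of degree $|G|_p+1$, since $q^3+1$ does not divide $2(q^2-1)$.

\section{Cyclic Sylow subgroups and alternating groups}\label{sec4}

In this section $\tau\in\Irr G$ has constant value $c$ on $\varSigma_p(G)$, where $p$ divides $|G|$. By \eqref{res}, $c$ is an integer. In \cite{PZ1} the next two lemmas are obtained from complete classifications, which rely on Dade's formulas for character values and on \cite{LMS}. Much less is needed to bound $c$. For the first lemma we retain from \cite[Section 2]{PZ1} only the alternation of signs along the Brauer tree.

\begin{lemma}\label{cyc}
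If $G$ is a finite group with cyclic Sylow $p$-subgroups, then $|c|\leq1$.
\end{lemma}

\begin{proof}
We may assume that $\tau\neq1_G$ and $c\neq0$. The generalized character $\phi=\tau-c1_G$ vanishes on $\varSigma_p(G)$, so it is a linear combination of characters of projective indecomposable modules \cite[18.26]{CR}. Its component in the principal block also vanishes on $\varSigma_p(G)$, so this component is not $-c1_G$. Hence $\tau$ lies in the principal block.

To a node $v$ of the Brauer tree of this block is attached a character $\chi_v$, which is either irreducible or the sum of the exceptional characters. The projective indecomposable characters of the block are the sums $\chi_v+\chi_{v'}$ over the edges $\{v,v'\}$ \cite[Ch.~VII, \S2]{Fe}. Choose signs $\varepsilon_v$ that are opposite at adjacent nodes. Then $\phi=\sum n_v\chi_v$ with $\sum\varepsilon_vn_v=0$. So at least two of the $n_v$ are non-zero. The $\chi_v$ have no common constituents, so the non-zero coefficients are precisely $1$ and $-c$. Therefore $c=\pm1$.
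\end{proof}

\begin{lemma}\label{alt}
If $G=\Alt_n$, $n\geq5$, then $|c|\leq1$.
\end{lemma}

\begin{proof}
Let $\chi_\lambda\in\Irr\Sym_n$ lie over $\tau$. It has a constant value $c'$ on $\varSigma_p(G)$, where $c'=2c$ if the partition $\lambda$ is self-conjugate, and $c'=c$ otherwise. Put $k=n-p$. Let $x$ be a $p$-cycle, and let $\Sym_k$ permute the points fixed by $x$. The Murnaghan-Nakayama formula \cite[2.4.7]{JK} gives
$$\chi_\lambda(xy)=\sum_\mu\pm\chi_\mu(y)\qquad(y\in\Sym_k),$$
where $\mu$ runs over the partitions of $k$ for which $\lambda/\mu$ is a rim hook, and the signs do not depend on $y$. If $k\leq1$, then $x\in G$ and $|c'|\leq1$.

Let $k\geq2$, and average over all $y$ with the same sign as $x$. The left side gives $c'$. The average of $\chi_\mu$ over a coset of $\Alt_k$ is $\pm1$ for $\mu=(k),(1^k)$, and is $0$ for every other $\mu$. So $|c'|\leq2$, and equality requires both $\lambda/(k)$ and $\lambda/(1^k)$ to be rim hooks. Suppose they are. Then $\lambda_2\leq2$, since $\lambda/(1^k)$ contains no $2\times2$ square. As $\lambda/(k)$ is connected and meets the second row, this forces $\lambda_1=k$. The same holds for the conjugate partition, so $\lambda=(k,1^{k-1})$ or $(k,2,1^{k-2})$. Both are self-conjugate, and hence $|c|=|c'|/2\leq1$.
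\end{proof}

\section{Proof of Theorem \ref{th3}}\label{sec5}

By Lemmas \ref{cyc} and \ref{alt}, the Sylow $p$-subgroups of $G$ are not cyclic and $G$ is not alternating. By Lemma \ref{key}, applied to the inflation of $\tau$, the group $G$ is not a quotient of a quasi-simple group of Lie type in characteristic $p$. The classification of finite simple groups leaves the groups of Lie type in other characteristics, the $26$ sporadic groups and ${}^2F_4(2)'$. The character tables of these last $27$ groups are printed in \cite{ATLAS}. Their inspection, recorded in \cite[Section 5]{PZ1}, gives a single example with $|c|>1$: the character of degree $385$ of $M_{22}$, with $p=3$ and $c=-2$. \qed

\end{document}
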